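# Quantum-limited magnetometry of switching fields with a recurrent network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a recurrent network that estimates a randomly switching magnetic field from the Faraday rotation signal of $N$ atoms. We prove that, for large $N$, it attains the smallest mean squared error allowed by any measurement of the probe light, and we obtain this error with its exact constant. The error falls as $N^{-1}$, or as $N^{-3/4}$ with spin dephasing, whereas Kalman smoothing of a telegraph field cannot do better than $N^{-1/2}$. The network needs no training data, and the switching need not be Markovian.

## I. Introduction

A continuously monitored quantum system can track a field that changes in time. For a Gaussian field and a linear sensor, Kalman smoothing gives the best estimate from the record [1–3], and the quantum Cramér–Rao bound tells whether another measurement could do better [4]. Further limits are known for Gaussian optical phases [5], for dephasing atoms [6] and, most recently, for generic noisy probes under arbitrary control [7]. Many fields, however, change abruptly, for instance when a nearby spin flips. The works above do not give the attainable error for such fields, and Ref. [7] expressly excludes signals that jump at random times or take discrete values. It is not even evident that polarimetry is then the right measurement, since homodyne detection is suboptimal for discriminating between waveforms [8].

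Khanahmadi and Mølmer [9] proposed recurrent neural networks (RNNs) as an alternative to filter theory. They trained an encoder-decoder network on $2.8\times10^6$ records with known Ornstein–Uhlenbeck fields and found numerically an error comparable to that of Kalman smoothing. Duan *et al.* [10] applied the method in an experiment, and noted that they had no theoretical benchmark for non-Gaussian signals. Switching fields have also been treated by hidden Markov smoothing [11] and by adaptive Kalman filtering [12].

In this paper we show that a recurrent network can beat the Kalman smoother by a factor that grows without bound with $N$, and that no detection scheme or estimator can beat the network at leading order. To our knowledge, this is the first attained quantum limit, including its constant, for a waveform with random jumps.

Several ingredients are classical. These include locating a kink by intersecting two fitted lines [13], the theory of indirectly observed change points [14,15], and adapting a Kalman filter at detected jumps [16]. The benefit of nonlinear processing for a directly observed telegraph signal was studied by Yao [17]. Our contributions are the exact error for the whole waveform, a network that attains it, and an uncertainty relation that extends its optimality to all quantum measurements.

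Section II specifies the sensor and the fields, and Sec. III describes the network. Section IV states the results, and Sec. V concludes. The proofs are in the appendices.

## II. Physical model

We adopt the model of Refs. [3,9]. The atoms are polarized along $x$, the field $B(t)$ points along $y$, and the probe propagates along $z$. In the Holstein–Primakoff approximation, the atoms and a light segment of duration $\tau$ evolve under

$$H=\kappa\,p_{\rm at}p_{\rm ph}/\sqrt\tau+\mu B(t)\,x_{\rm at}.\tag{1}$$

The probe conserves $p_{\rm at}$, and the field displaces it. Put $q=-p_{\rm at}/\mu$. For $\tau\to0$, measurement of $x_{\rm ph}$ gives the rescaled record $Y$, where

$$q(t)=q_0+\int_0^tB\,dt'+w(t),\qquad dY=q\,dt+\epsilon\,dV,\qquad \epsilon=\frac1{\sqrt2\,\kappa\mu}.\tag{2}$$

The projection noise $q_0$ is Gaussian with variance $1/(2\mu^2)$, and $V$ is a standard Wiener process. We include dephasing as white noise added to the field (cf. Refs. [6,7]), so that $w$ is a Brownian motion with variance $Dt$. Reference [9] has $D=0$. The noises are independent of each other and of $B$. The memory time of the sensor is $\ell=\epsilon/\sqrt D$.

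Given the path $q$, the transmitted light is in a coherent state, with

$$\langle q|q'\rangle=\exp\Big[-\frac1{8\epsilon^2}\int_0^T(q-q')^2dt\Big].\tag{3}$$

The error of an estimate $\hat B$ is

$$\mathcal E=\frac1T\,\mathbb E\int_0^T(\hat B-B)^2dt.\tag{4}$$

The *quantum limit* $\mathcal E_Q$ is the infimum of $\mathcal E$ over all measurements of the transmitted light and all estimators. This includes photon counting and adaptive or collective measurements. It also includes feedback fields along $y$, which only displace later light by known amounts.

We let $N\to\infty$ at fixed photon flux and fixed $T$. Then $\kappa^2,\mu^2\propto N$ and $\epsilon\propto1/N$. We allow any dephasing with $0\le D\le C/N$, so that $\ell\ge c\sqrt\epsilon$. Times and fields are expressed in fixed units, and $c,C$ denote positive constants independent of $N$.

A *switching field* takes the values $b_0,\dots,b_K$ on segments separated by the times $0<\theta_1<\dots<\theta_K<T$. The segments have durations $L_0,\dots,L_K$, and the jumps are $\Delta_i=b_i-b_{i-1}\neq0$. All these quantities are random. We assume:

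1. The field is bounded. There are $\delta,t_0>0$ such that $|B(t)-B(t')|$ is zero or at least $\delta$ whenever $|t-t'|\le t_0$.
2. $\Pr(K\ge1)>0$, and $\Pr(K=k,\theta\in d\theta)\le C\nu^kd\theta$ for some rate $\nu$ and all $k$.
3. One of two cases holds. For *discrete levels*, the $b_j$ belong to a finite set, and $\theta$ has an almost everywhere continuous density for each sequence of levels. For *continuous levels*, $(\theta,b)$ has an almost everywhere continuous density for each $K$.

Examples are the telegraph process, every finite-state Markov jump process, and non-Markovian switching with suitably bounded densities. Continuous levels with a minimal jump size and dwell time are also covered.

## III. Estimation by a recurrent network

### A. A network with prescribed weights

Between switches, $q(t)$ is a straight line up to noise. The network forgets its state at each kink, as the forget gate of a long short-term memory cell permits, and it finds the kink from the lines on either side.

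Divide the record into $n=\lceil\epsilon^{-3/5}\rceil$ blocks of length $h=T/n$. Let $y_j$ be the mean signal in block $j$, and let $d_j=(y_{j+1}-y_j)/h$.

*Gate.* An interior block $j$ is flagged if

$$|d_j-d_{j-1}|>\eta,\qquad\eta=\epsilon^{1/20}.\tag{5}$$

Any remaining block without an unflagged neighbor is then flagged too. Maximal strings of unflagged blocks are called *runs*, and maximal strings of flagged blocks are called *gaps*.

*Encoder.* The encoder is reset at each gap and emits four numbers per run:

- the duration $\hat L$;
- the mean $\hat b$ of the $d_j$ within the run, rounded to the nearest allowed value for discrete levels;
- the minimum-variance linear unbiased estimates $\hat q$ of $q$ at both ends of the run, computed as if the field were constant there.

In the last item, the constant is taken to be $\hat b$ for discrete levels and is treated as unknown for continuous levels. The estimates follow from one forward and one backward Kalman recursion for the two variables $(q,b)$, with gains that depend only on the number of blocks since the reset. The cells thus need a fixed number of memory variables, whatever $N$ and $T$ are.

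Appendix A shows that a segment of duration $L$ determines $q$ at its end with variance $\epsilon^2v(L)$, where

$$v(L)=\frac{\coth(L/\ell)}{\ell}+\begin{cases}0&\text{discrete levels},\\[1mm] \dfrac{\tanh^2(L/2\ell)}{L-2\ell\tanh(L/2\ell)}&\text{continuous levels}.\end{cases}\tag{6}$$

For $D=0$, this is $1/L$ and $4/L$, respectively.

*Decoder.* Within a run, the output is $\hat b$. In a gap $[t_-,t_+]$, let $\mp$ label the preceding and following runs, and put $\hat\Delta=\hat b_+-\hat b_-$. The output is

$$\hat B(t)=\hat b_-+\hat\Delta\,\Phi\Big(\frac{t-\hat\theta}{\hat s}\Big),\tag{7}$$

where $\Phi$ is the standard normal distribution function and

$$\hat\theta=\frac{\hat q_--\hat q_++\hat b_+t_+-\hat b_-t_-}{\hat\Delta},\qquad \hat s=\frac{\epsilon\sqrt{v(\hat L_-)+v(\hat L_+)}}{|\hat\Delta|}.\tag{8}$$

If $\hat\Delta=0$, or if the gap touches an end of the record, the output is the adjacent level. If there is no run, it is zero.

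The network uses the sensor constants $\epsilon$ and $D$ and, for discrete levels, the set of levels. It uses no switching rates or other statistics of the field.

### B. Training without known fields

For a field of unknown type, one can instead train a generic network. Take a $\tanh$ RNN as encoder and a decoder with one hidden $\tanh$ layer. Let its output $f_j(y)$ be the estimate on block $j<n$, and use zero on the last block. Following Stein [18] and its use in image denoising [19], minimize the mean over $M$ independent records of

$$\mathcal L=\sum_j\Big[(f_j-d_j)^2+2\sum_k\Sigma_{jk}\frac{\partial f_j}{\partial y_k}\Big].\tag{9}$$

Here $\Sigma_{jk}$ is the covariance of the sensor noises in $d_j$ and $y_k$. Unlike the loss of Ref. [9], Eq. (9) does not contain the true field.

## IV. Results

Define the timing uncertainties $s_i$ and the error $\mathcal E_*$ by

$$s_i=\frac{\epsilon\sqrt{v(L_{i-1})+v(L_i)}}{|\Delta_i|},\qquad \mathcal E_*=\frac1{\sqrt\pi\,T}\,\mathbb E\sum_{i=1}^K\Delta_i^2s_i.\tag{10}$$

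**Theorem.** *For every switching field satisfying assumptions 1–3, the error $\mathcal E_{\rm net}$ of the network of Sec. III A and the quantum limit obey*

$$\lim_{N\to\infty}\frac{\mathcal E_{\rm net}}{\mathcal E_*}=\lim_{N\to\infty}\frac{\mathcal E_Q}{\mathcal E_*}=1.\tag{11}$$

Appendix B proves $\mathcal E_{\rm net}\le[1+o(1)]\mathcal E_*$, and Appendices C and D prove $\mathcal E_Q\ge[1-o(1)]\mathcal E_*$. Since $\mathcal E_Q\le\mathcal E_{\rm net}$, the theorem follows.

The lower bound needs a new argument because a jump contributes the error $\Delta^2\int F(1-F)\,dt$, where $F$ is the posterior distribution function of its time. A bound on the posterior variance gives no lower bound on this quantity. Appendix C shows that no measurement can gain by making the posterior non-Gaussian, or by making it sharp for some outcomes and broad for others.

**Comparison with Kalman smoothing.** Consider a stationary telegraph field $B=\pm b$ that switches at rate $\nu$. It has the covariance of the Ornstein–Uhlenbeck field $dB=-\gamma_bB\,dt+\sqrt{\sigma_b}\,dW$ with $\gamma_b=2\nu$ and $\sigma_b=4\nu b^2$. Every linear estimator therefore has the same error for both fields, and this error is at least $c\sqrt\epsilon$ for any $D$ (Appendix E). For $D=0$ and long records, the best linear estimator is the Kalman smoother, with

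$$\mathcal E_{\rm Kalman}=\int\frac{d\omega}{2\pi}\Big[\frac{\gamma_b^2+\omega^2}{\sigma_b}+\frac1{\epsilon^2\omega^2}\Big]^{-1}\simeq(\nu b^2)^{3/4}\sqrt\epsilon\ \propto N^{-1/2}.\tag{12}$$

To evaluate Eq. (10) for $\nu T\gg1$, take independent exponential durations $L,L'$. Write them as $SU$ and $S(1-U)$, where $S$ is gamma distributed and $U$ is independent and uniform on $[0,1]$. Then

$$\mathbb E\sqrt{1/L+1/L'}=\mathbb E\,S^{-1/2}\;\mathbb E\,[U(1-U)]^{-1/2}=\tfrac12\sqrt{\pi\nu}\cdot\pi,$$

and hence

$$\mathcal E_*\simeq\pi\,b\,\nu^{3/2}\epsilon\ \propto N^{-1}.\tag{13}$$

The couplings of Ref. [9] give $\epsilon=1/540\ {\rm pT\,ms}^{3/2}$, and its field spectrum corresponds to $b=1$ pT and $\nu=0.5\ {\rm ms}^{-1}$. Equations (12) and (13) then give $2.6\times10^{-2}$ and $2.1\times10^{-3}\ {\rm pT}^2$. These are values of the leading terms, not finite-$N$ guarantees.

**Dephasing.** For $D\propto1/N$ we have $\ell\to0$ and $v(L)\simeq1/\ell$. For every switching field, Eq. (10) becomes

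$$\mathcal E_*\simeq\sqrt{\frac2\pi}\;\epsilon^{1/2}D^{1/4}\;\frac{\mathbb E\sum_i|\Delta_i|}{T}\ \propto N^{-3/4}.\tag{14}$$

The advantage over Kalman smoothing still diverges, and the limit depends on the field only through its mean total variation.

**Unknown levels.** The proof in Appendix B also applies when the continuous-level network is used on a discrete-level field. That network knows nothing about the field. It is asymptotically within a factor of two of $\mathcal E_Q$ for $D=0$, and it attains $\mathcal E_Q$ for $D\propto1/N$.

**Trained networks.** Standard arguments, given in Appendix E, transfer these results to the network of Sec. III B.

**Proposition.** *Fix $N$, a tolerance, and any field law with $\mathbb E\int B^2dt<\infty$. There are a block length, a network size and a bound on the weights with the following property. Almost surely for all large $M$, every minimizer of the mean loss (9) has an error within that tolerance of the best estimator based on $Y$.*

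For an Ornstein–Uhlenbeck field, $(B,q_0,w)$ is Gaussian and displaces the light linearly. The Fisher information of $Y$ equals the quantum Fisher information of the states (3), so the Kalman smoother saturates the bound of Ref. [4]. Thus the benchmark of Ref. [9] cannot be surpassed for that field. One training rule, without known fields, approaches both this quantum limit and the lower one in Eq. (11).

## V. Summary and conclusions

We have determined the quantum limit for estimating a switching magnetic field with a Faraday probe, and we have shown that ordinary polarimetry followed by a small recurrent network attains it. The comparable performance of networks and Kalman smoothers found in Ref. [9] becomes, for a telegraph field, a proven improvement of the scaling with atom number. Equation (10) also supplies, for switching fields in this model, the kind of non-Gaussian benchmark that was missing in Ref. [10].

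The theorem is asymptotic, and we have not optimized the gate for finite $N$. It concerns smoothing within the model (1)–(3), with a calibrated linear detector and a fixed coherent probe. The proposition assumes exact minimization and gives no training cost. Real-time estimation of switching fields, and their limit under arbitrary control of the atoms, remain open.

## Appendix A: Estimation within one segment

Consider a segment of duration $L$. Let $r$ be the distance from the end at which $q$ is wanted, and put $m=\min(L,\ell)$. Call a function $F$ on $[0,L]$ *admissible* if $F(0)=1$, $F(L)=0$ and, for continuous levels, $\int F\,dr=0$.

The linear unbiased estimates of $q$ at $r=0$ are the averages of the signal with weight $-F'$, for admissible $F$. For discrete levels, the known contribution of the slope is subtracted. Reading the noises in the direction of $r$ and integrating by parts, we find the error

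$$Z(F)=\int F\,dw-\epsilon\int F'dV,\qquad \mathbb E Z(F)^2=\epsilon^2\|F\|^2,\qquad\|F\|^2=\int\Big(F'^2+\frac{F^2}{\ell^2}\Big)dr.\tag{A1}$$

The admissible function $G$ of least norm solves $-G''+G/\ell^2=\beta$ with a constant $\beta$:

$$G=\frac{\sinh[(L-r)/\ell]}{\sinh(L/\ell)}+\beta\ell^2\Big[1-\frac{\cosh[(r-L/2)/\ell]}{\cosh(L/2\ell)}\Big].\tag{A2}$$

For discrete levels $\beta=0$. For continuous levels, $\int G=0$ gives

$$\beta\ell^2=-\frac{\ell\tanh(L/2\ell)}{L-2\ell\tanh(L/2\ell)}.$$

The case $D=0$ is the limit $\ell\to\infty$. With $v=v(L)$ from Eq. (6),

$$\|G\|^2=-G'(0)=\max|G'|=v,\qquad|\beta|\le\frac{2v}L,\qquad\frac1m\le v\le\frac Cm.\tag{A3}$$

The first equality follows by partial integration. Both terms of $G'$ are largest in modulus at $r=0$, where they have the same sign. The bound on $\beta$ follows by integrating the differential equation, and the last bounds follow from Eq. (6).

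The differential equation now gives $\|G''\|_{L^2}\le C\sqrt v/m$. Rescaling $r$ shows that $L'/L\le v(L')/v(L)\le L/L'$ for $L'\le L$.

**Lemma 1.** *Let $h/m$ be small. Fix a string of whole blocks that covers the segment except for at most $2h$ at each end. Extend its endpoint estimate to $r=0$ with the true slope. The error is $Z(G)+Z'$, with $\mathbb EZ'^2\le C(h/m)\epsilon^2v$.*

*Proof.* The estimate corresponds to the function $F_h$ of least norm among those that are admissible on the string and linear on each block.

Interpolate the exact minimizer for the string linearly. By the bound on $G''$, this changes it by at most $C(h/m)\sqrt v$ in norm, and changes its integral by at most $C\sqrt L\,h^2\sqrt v/m$. A centered tent function with unit integral has norm at most $C/(m\sqrt L)$. Restoring the integral with such a tent therefore costs at most $C(h/m)^2\sqrt v$. Hence $\|F_h\|^2\le(1+Ch/m)v$.

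Extend $F_h$ to a function $\bar F$ on the whole segment, by 1 at the near end and by 0 at the far end. The error in the lemma is $Z(\bar F)$. The extension adds at most $2h/\ell^2\le2(h/m)v$ to the squared norm, and at most $2h$ to the integral. A second tent, of norm at most $C(h/m)\sqrt v$, gives an admissible $F$ with $\|F\|^2\le(1+Ch/m)v$.

Because $G$ minimizes the norm on an affine space, $\|F-G\|^2=\|F\|^2-v$. Thus $\|\bar F-G\|^2\le C(h/m)v$, and Eq. (A1) completes the proof. ∎

## Appendix B: Error of the network

Put $\alpha=\epsilon/\sqrt{\min(\ell,T)}$, so that $c\epsilon\le\alpha\le C\epsilon^{3/4}$. By Eq. (A3),

$$\alpha\le\epsilon\sqrt{v(L)}\le C\alpha L^{-1/2}.\tag{B1}$$

Assumption 2 gives $\mathbb E\sum_jL_j^{-1/2}<\infty$. Hence $c\alpha\le\mathcal E_*\le C\alpha$, and contributions of size $o(\alpha)$ may be dropped. Below, "loss" means $\int(\hat B-B)^2dt$.

*Large noise.* The noise in $(y_k-y_j)/t$, with $t=(k-j)h$, is Gaussian with variance at most

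$$\frac{2\epsilon^2}{ht^2}+\frac Dt.\tag{B2}$$

Let $\mathcal N$ be the event that $K\le\epsilon^{-1/40}$ and that all these noises are within $\ln(1/\epsilon)$ standard deviations of zero. Its complement has probability smaller than any power of $\epsilon$. Since $|\hat B|\le C+\max_j|d_j|$, the Cauchy–Schwarz inequality makes the contribution of the complement negligible.

We now work on $\mathcal N$ with small $\epsilon$. The noise in each $d_j$ is then at most $C\epsilon^{1/10}\ln(1/\epsilon)\le\eta/4$.

*The gate.* Without noise,

$$d_j-d_{j-1}=\sum_i\Delta_i\,\varphi\Big(\frac{\theta_i-t_j}h\Big),$$

where $t_j$ is the center of block $j$ and $\varphi$ is the threefold convolution of the unit box. This function vanishes outside $(-3/2,3/2)$ and is at least $1/2$ on $[-1/2,1/2]$. Condition (5) therefore holds only if block $j$ or a neighbor contains a switch. It always holds for an interior block containing a switch that is more than $2h$ from all others. In total there are at most $6K+1$ flagged blocks and $3K+1$ runs.

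*Case 1: some $L_j<\sqrt\epsilon$.* Call a pair of adjacent blocks *pure* if it contains no switch. At most $2K$ pairs are impure. Within a run, successive $d_j$ differ by at most $\eta$.

Take two pure pairs in a run that are separated only by impure pairs. Their levels differ by at most $(2K+2)\eta<\delta$, and they are less than $t_0$ apart. By assumption 1 their levels agree. Thus $B$ equals a single level $b$ on all but $CK$ blocks of the run.

The noiseless mean of the $d_j$ differs from $b$ by at most $C\min(1,Kh/\hat L)$. The mean telescopes, so by Eq. (B2) its noise adds at most $C(\epsilon^2/h^2+D)\ln^2(1/\epsilon)\le h$ to the loss. Rounding at most doubles $|\hat b-b|$. Each run therefore has loss at most $CKh$. The same bound holds for a run without pure pairs and for all gaps together, since $\hat B$ is bounded on $\mathcal N$.

The total loss is at most $CK^2h$. Assumption 2 gives $\mathbb E[K^2;\min_jL_j<\sqrt\epsilon]\le C\sqrt\epsilon$. This case contributes $O(\epsilon^{11/10})=o(\alpha)$.

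*Case 2: all $L_j\ge\sqrt\epsilon$.* Condition on the field. The following bounds are uniform in it. For each segment, $h/m\le C\eta^2$.

Each switch lies in its own gap of at most three blocks. Each segment contains exactly one run, which is one of at most four strings determined by the field. We bound a squared remainder for the actual run by its sum over these strings. This accounts for the dependence of the gate on the noise.

For discrete levels, $\hat b=b$. For continuous levels, $|\hat b-b|\le\eta/4$, and Eq. (B2) gives

$$L\,\mathbb E[(\hat b-b)^2;\mathcal N]\le C\Big(\frac{\epsilon^2}{hL}+D\Big)\le C\epsilon^{3/20}\,\epsilon\sqrt{v(L)}.\tag{B3}$$

By Eq. (B1), the runs contribute $o(\alpha)$.

Consider a switch at $\theta$ from $b_-$ to $b_+$, with jump $\Delta$ and timing uncertainty $s$. Put $e_\pm=\hat q_\pm-q(\theta)-b_\pm(t_\pm-\theta)$. Equation (8) gives

$$\hat\Delta(\hat\theta-\theta)=e_--e_++(\hat b_+-b_+)(t_+-\theta)+(\hat b_--b_-)(\theta-t_-).\tag{B4}$$

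By Lemma 1, $e_\pm=Z_\pm+Z'_\pm$. The Gaussians $Z_\pm$ involve disjoint segments, so $Z_--Z_+$ has variance $\Delta^2s^2$. The remainders $Z'_\pm$ have mean squares $O(\eta^2\Delta^2s^2)$. So do the last two terms of Eq. (B4), by the first inequality in Eq. (B3). Moreover, $\hat\Delta/\Delta$ and $\hat s/s$ are $1+O(\eta)$.

We use the following identity for the continuous ranked probability score [20], with $Z_0$ standard normal:

$$\int_{-\infty}^\infty\Big[\Phi\Big(\frac{t-x}{\hat s}\Big)-1_{t\ge0}\Big]^2dt=\mathbb E|x+\hat sZ_0|-\frac{\hat s}{\sqrt\pi}.\tag{B5}$$

The right side is Lipschitz in $x$ and $\hat s$. For $\hat s=s$ and centered Gaussian $x$ with variance $s^2$, its mean is $s/\sqrt\pi$. Its mean at $x=\hat\theta-\theta$ is therefore at most $[1+O(\eta)]s/\sqrt\pi$.

In the gap, $\hat B-B$ equals $\Delta$ times the bracket in Eq. (B5), plus a term bounded by $\max_\pm|\hat b_\pm-b_\pm|$. The latter is negligible by Eq. (B3). The mean loss in the gap is thus at most $[1+o(1)]\Delta^2s/\sqrt\pi$. Summing over switches and averaging over the field proves $\mathcal E_{\rm net}\le[1+o(1)]\mathcal E_*$. ∎

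## Appendix C: An uncertainty relation for steps

Let $X,P$ be a canonical pair, possibly accompanied by other degrees of freedom. For a state $\rho$, define

$$\mathcal G(\rho)=\tfrac12\mathbb E|X-X'|,$$

where $X$ and $X'$ are independent samples of its position distribution.

**Lemma 2.** *Consider a sequence of ensembles $\{\rho_z\}$. Suppose that the distribution of $P$ in the average state converges weakly to a centered Gaussian of variance $1/4$. Then $\liminf\mathbb E_z\mathcal G(\rho_z)\ge1/\sqrt\pi$.*

The constant is sharp, since a Gaussian position distribution of unit variance has $\mathcal G=1/\sqrt\pi$.

*Proof.* Let $\chi_z(k)={\rm Tr}\,\rho_ze^{ikX}$. The identity $|x|=(2/\pi)\int_0^\infty(1-\cos kx)k^{-2}dk$ gives

$$\pi\,\mathcal G(\rho_z)=\int_0^\infty\frac{1-|\chi_z(k)|^2}{k^2}\,dk.\tag{C1}$$

Let $\Pi$ project onto $|P|\le R$, and define

$$\tilde\chi_z(k)={\rm Tr}\,\rho_z\Pi e^{ikX}\Pi,\qquad p_z={\rm Tr}\,\rho_z(1-\Pi),\qquad c_z(\lambda)=1+{\rm Tr}\,\rho_z\Pi(\cosh\lambda P-1).$$

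The Cauchy–Schwarz inequality gives $|\chi_z-\tilde\chi_z|\le2\sqrt{p_z}$, and hence $|\chi_z|^2\le|\tilde\chi_z|^2+4\sqrt{p_z}$. The commutation relation gives

$$\Pi e^{ikX}\Pi=e^{-\lambda k/2}\,(\Pi e^{\lambda P/2})\,e^{ikX}\,(e^{-\lambda P/2}\Pi).$$

The Cauchy–Schwarz and arithmetic-geometric mean inequalities then yield

$$|\tilde\chi_z(k)|\le c_z(\lambda)\,e^{-\lambda k/2}.\tag{C2}$$

For $r>0$, choose $\lambda=2\sqrt r$. Equation (C2) shows that $|\tilde\chi_z(k)|^2\le e^{-r}$ whenever

$$k\ge k_z(r)=\frac{r+2\ln c_z(2\sqrt r)}{2\sqrt r}.$$

It follows that $1-|\tilde\chi_z(k)|^2\ge\int_0^\infty e^{-r}1_{k\ge k_z(r)}dr$. Restricting Eq. (C1) to $k\ge k_0>0$, we obtain

$$\pi\,\mathcal G(\rho_z)\ge\int_0^\infty\frac{e^{-r}\,dr}{k_0+k_z(r)}-\frac{4\sqrt{p_z}}{k_0}.\tag{C3}$$

The integrand is convex and decreasing in $c_z\ge1$, and the last term is convex in $p_z$. By Jensen's inequality, the ensemble average of Eq. (C3) is bounded below by its value at $\mathbb E_zc_z$ and $\mathbb E_zp_z$. These depend only on the average state.

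Weak convergence gives $\lim\mathbb E_zc_z(\lambda)\le e^{\lambda^2/8}$, so the corresponding $k(r)$ is at most $\sqrt r$ in the limit. Also $\mathbb E_zp_z\to2\Phi(-2R)$. Apply Fatou's lemma, then let $R\to\infty$, and finally let $k_0\to0$. This gives

$$\pi\liminf\mathbb E_z\mathcal G(\rho_z)\ge\int_0^\infty e^{-r}r^{-1/2}dr=\sqrt\pi.\qquad∎$$

## Appendix D: The quantum lower bound

Take any sequence of measurements and estimators.

*Localization.* Reveal to the observer $K$, the block containing each $\theta_j$, and the levels. Discrete levels are revealed exactly, and continuous levels to within a grid interval of width $h$. This can only reduce the optimal error. It confines the unknown parameters to a cube of side $h$.

Fix a parameter point at which the prior density is positive and continuous; almost every point qualifies. In the next three steps, $\theta_j,L_j,\Delta_j,s_j$ refer to this point, and constants may depend on it. The conditional density on its cube becomes uniform in relative terms as $h\to0$. Fix also a switch $i$.

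*A direction that is hard to detect.* Let $G_\mp,\beta_\mp,v_\mp$ be the quantities of Appendix A for the segments before and after $\theta_i$, with $r=|t-\theta_i|$. Put

$$A=\frac{\epsilon\,{\rm sgn}\,\Delta_i}{\sqrt{v_-+v_+}},\qquad u(t)=\mp A\,G_\mp'(r),\qquad\dot\omega(t)=\frac{A\,G_\mp(r)}{\ell^2}.\tag{D1}$$

Set $u=\dot\omega=0$ on all other segments, and $\omega(0)=0$. On the two segments, the equation for $G$ gives $\dot u=\dot\omega-A\beta_\mp$. Hence $u$ is the first-order change of $q$ under the parameter shift

$$\delta q_0=u(0),\qquad\delta w=\omega,\qquad\delta b_\mp=-A\beta_\mp,\qquad\delta\theta_j=-\frac{u(\theta_j^+)-u(\theta_j^-)}{\Delta_j}.\tag{D2}$$

Discrete levels are not shifted, since $\beta_\mp=0$ for them. By Eq. (A3), $u$ and all the shifts are $O(\alpha)$, and

$$\delta\theta_i=s_i,\qquad\frac1{\epsilon^2}\int u^2dt+\frac1D\int\dot\omega^2dt=\frac{A^2(v_-+v_+)}{\epsilon^2}=1.\tag{D3}$$

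For $D=0$, the variable $w$ and the second integral are omitted.

Decompose $w=\zeta\omega+w_\perp$, where $\zeta$ is Gaussian with variance $D/\int\dot\omega^2dt$ and is independent of $w_\perp$. Reveal $w_\perp$ as well. The remaining unknowns form a finite vector $\xi$, consisting of $q_0$, $\zeta$ and the coordinates in the cube. Denote its density by $p(\xi)$. The shift (D2) is translation by a fixed vector $\mathbf e$.

*Purification.* We treat $\sqrt p$ as a wave function, a familiar device in Bayesian quantum estimation [21], and introduce the state

$$|\Psi\rangle=\int d\xi\,\sqrt{p(\xi)}\,|\xi\rangle\otimes|q_\xi\rangle$$

of a fictitious reference system and the light. An outcome $z$ of any measurement on the light leaves the reference in a state $\rho_z$ whose position distribution is the posterior of $\xi$. We include $w_\perp$ in $z$. The average of the $\rho_z$ is the reduced state of the reference, whatever the measurement.

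Let $X$ be the coordinate of the $i$th switching time divided by $s_i$, and let $P$ generate translations along $\mathbf e$. By Eq. (D3) they form a canonical pair. In the average state,

$$\langle e^{iaP}\rangle=\int d\xi\,\sqrt{p(\xi)\,p(\xi+a\mathbf e)}\;\langle q_\xi|q_{\xi+a\mathbf e}\rangle,\tag{D4}$$

which does not depend on $w_\perp$. For fixed $a$, its factors behave as follows.

- The overlap of the densities on the cube tends to 1, because $\alpha=o(h)$.
- The overlap for $q_0$ tends to 1, because $\mu^2\alpha^2=O(\alpha^2/\epsilon)\to0$.
- The overlap for $\zeta$ is $\exp[-a^2\int\dot\omega^2dt/(8D)]$.
- The overlap of the light is $\exp[-a^2\int u^2dt/(8\epsilon^2)+o(1)]$, uniformly on the cube.

To verify the last statement, note that $q(t)$ is a quadratic polynomial in the parameters when $t$ is more than $2h$ from every $\theta_j$. There it changes by $a\,u(t)+O(\alpha h)$. On the remaining set, of length $O(h)$, it changes by $O(\alpha)$. The squared $L^2$ distance of the change from $au$ is thus $O(\alpha^2h)=o(\epsilon^2)$, and Eq. (3) applies.

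Equations (D3) and (D4) now give $\langle e^{iaP}\rangle\to e^{-a^2/8}$. By Lévy's continuity theorem, the hypothesis of Lemma 2 holds.

*From timing to field error.* Given $z$, the mean squared error at time $t$ is at least $\frac12\mathbb E[(B(t)-B'(t))^2|z]$, where $B,B'$ are independent posterior samples. Between their $i$th switching times, the samples differ by at least $|\Delta_i|-2h$. The mean loss in the block containing $\theta_i$ is therefore at least

$$(|\Delta_i|-2h)^2\,s_i\,\mathbb E_z\mathcal G(\rho_z)\ge[1-o(1)]\,\frac{\Delta_i^2s_i}{\sqrt\pi}.\tag{D5}$$

For small $h$ these blocks are distinct, so the bounds add over $i$.

*Averaging.* Let $\mathcal R$ be the mean loss conditional on the cube, and let $\mathcal F=\sum_i\Delta_i^2s_i/\sqrt\pi$. Both are functions of the parameter point. Equation (D5) shows that $(\mathcal F-\mathcal R)_+/\alpha\to0$ almost everywhere. By Eq. (B1), this ratio is bounded by the integrable function $C\sum_jL_j^{-1/2}$. Dominated convergence gives $\mathcal E\ge\mathcal E_*-o(\alpha)$, which completes the proof of the theorem. ∎

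## Appendix E: Linear estimators and trained networks

*Linear estimators.* Their error for the telegraph field is at least the Bayes error for the matching Ornstein–Uhlenbeck field. Choose a smooth, compactly supported $g$ with $g(0)=1$ and $\int g=0$. For $t_1\in[T/4,3T/4]$, shift the Gaussian field by $f(t)=g[(t-t_1)/\sqrt\epsilon]$. The Fisher information of prior and record along this shift is at most

$$\frac1{\sigma_b}\int(\dot f+\gamma_bf)^2dt+\frac1{\epsilon^2}\int\Big(\int_0^tf\,dt'\Big)^2dt\le\frac C{\sqrt\epsilon}.$$

Since $f(t_1)=1$, the Bayesian Cramér–Rao inequality bounds the error at $t_1$ below by $c\sqrt\epsilon$.

*Proof of the proposition.* Let $\bar B_j$ be the noiseless value of $d_j$, which is a local average of $B$. Gaussian integration by parts gives

$$\mathbb E[f_j(d_j-\bar B_j)]=\sum_k\Sigma_{jk}\,\mathbb E\,\frac{\partial f_j}{\partial y_k}.$$

Thus $\mathbb E\mathcal L$ equals $\mathbb E\sum_j(f_j-\bar B_j)^2$ up to a constant independent of the weights.

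Under dyadic refinement of the blocks, the step function $\bar B$ converges to $B$ in mean square. By martingale convergence, $\mathbb E[B|y]\to\mathbb E[B|Y]$ in the same sense. For sufficiently short blocks, $\mathbb E[\bar B|y]$ therefore has an error arbitrarily close to the optimum.

An encoder with $n$ units can act as the shift register $(a_1,\dots,a_n)\mapsto(\tanh y_j,\tanh a_1,\dots,\tanh a_{n-1})$. Its final state determines $y$. Networks with one hidden $\tanh$ layer are dense in $L^2$ of every finite measure on $\mathbb R^n$ [22]. Some finite decoder therefore approximates $\mathbb E[\bar B|y]$ as closely as required.

Choose a compact set of weights containing this network. On that set, $\mathcal L$ is continuous in the weights and bounded in modulus by $C(1+\sum_jd_j^2)$, which is integrable. The uniform law of large numbers [23] shows that its sample mean converges almost surely and uniformly to $\mathbb E\mathcal L$. The expected loss of the empirical minimizers thus converges to the minimum over the set. ∎
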